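\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{trace}}
\begin{document}
\title[Smooth harmonic functions of the Bergman metric]{Smooth harmonic functions of the Bergman metric need not be pluriharmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study harmonic functions of the Bergman and Cheng-Yau metrics on a bounded strictly pseudoconvex domain $\Omega\subset\C^n$. By a theorem of C.R. Graham, when $\Omega$ is the ball any such function of class $C^\infty(\overline\Omega)$ is pluriharmonic. We show that this fails on more general domains, for both metrics and in every dimension $n\geq3$. Our domains have real analytic spherical boundary. They are quotients of the ball by free groups $\Gamma\subset{\rm PU}(2,1)$ whose limit set carries a conformal measure of dimension $2$, and we realize them in $\C^n$ by means of Poincar\'e series. In particular the kernel of the critical CR GJMS operator of $\partial\Omega$ may be strictly larger than the space of CR-pluriharmonic functions.
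\end{abstract}
\maketitle

\section{Introduction}
A line of work started by C.R. Graham, \cite{Gr}, and continued by C.R. Graham \& J.M. Lee, \cite{GL}, S-Y. Li \& E. Simon, \cite{LS}, S-Y. Li \& D-H. Wei, \cite{LW}, and R-Y. Chen \& S-Y. Li, \cite{CL}, treats boundary smoothness as a rigidity condition on harmonic functions of complete K\"ahler metrics. Let $\Omega=\{\varphi<0\}\subset\C^n$ be a bounded strictly pseudoconvex domain, where $\varphi\in C^\infty(\overline\Omega)$ is a defining function such that $g_{j\overline k}=-\partial_j\partial_{\overline k}\log(-\varphi)$ is positive definite on $\Omega$. Let $\Delta_\varphi=g^{j\overline k}\partial_j\partial_{\overline k}$. For each $f\in C^\infty(\partial\Omega)$ the Dirichlet problem
\begin{equation}\label{e:dir}
\Delta_\varphi U=0\ \text{ in }\Omega,\qquad U=f\ \text{ on }\partial\Omega,
\end{equation}
has a unique solution continuous on $\overline\Omega$, and (cf. \cite{GL} and \cite{EMM})
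\begin{equation}\label{e:exp}
U=U_0+U_1\,\varphi^n\log(-\varphi),\qquad U_0,U_1\in C^\infty(\overline\Omega).
\end{equation}
The restriction of $U_1$ to $\partial\Omega$ is a differential operator applied to $f$, the {\em compatibility operator}. Pluriharmonic functions are harmonic for any K\"ahler metric, so the smooth ones are trivial examples of solutions without a logarithmic term. Graham proved that for the Bergman metric of the ball there are no others. Graham and Lee extended this to suitable defining functions of domains with a transverse symmetry. They also saw that the conclusion may fail when $\varphi$ is chosen badly (cf. also \cite{LW}).

A strictly pseudoconvex domain carries two canonical complete K\"ahler metrics, in which no choice is involved: the Bergman metric and the K\"ahler-Einstein metric of S-Y. Cheng \& S-T. Yau, \cite{CY}. To our knowledge the following question, which goes back to \cite{Gr}-\cite{GL}, has remained open for both.

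\medskip
{\em Let $\Omega\subset\C^n$ be a smoothly bounded strictly pseudoconvex domain, and let $U\in C^\infty(\overline\Omega)$ be harmonic for the Bergman (or the Cheng-Yau) metric. Must $U$ be pluriharmonic?}
\medskip

For the Cheng-Yau metric the compatibility operator is, up to a constant, the {\em critical CR GJMS operator} $P$ of $\partial\Omega$ (cf. P.D. Hislop \& P.A. Perry \& S-H. Tang, \cite{HPT}, and K. Hirachi, \cite{Hi}). When $n=2$ this is the CR Paneitz operator, and Y. Takeuchi, \cite{Ta1}, proved that its kernel consists of CR-pluriharmonic functions. In higher dimension he showed that these have finite codimension in ${\rm Ker}(P)$, and that the codimension may be positive on circle bundles over K\"ahler-Einstein manifolds of negative scalar curvature (cf. \cite{Ta2}, and \cite{Ta3} for recent work on $P$). Such circle bundles do not bound domains in $\C^n$. There is a further difficulty. The potentials of the two canonical metrics usually have logarithmic terms of their own, so that the equation $Pf=0$ does not by itself make $U$ smooth.

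We answer the question in the negative for every $n\geq3$. The starting point is the function
\begin{equation}\label{e:seed}
\im\zeta-|z|^2+|w|^2
\end{equation}
on the Siegel domain $\{\im\zeta>|z|^2+|w|^2\}\subset\C^3$. It is harmonic, it is not pluriharmonic, and it is singular at one boundary point only. We average the images of (\ref{e:seed}) over the limit set of a discrete group $\Gamma$, thereby pushing the singularities into a set which disappears in the quotient. The average is $\Gamma$-invariant when taken against a conformal measure of dimension exactly $2$, in the sense of S.J. Patterson, \cite{Pa}, and D. Sullivan, \cite{Su}. That special dimensions of the limit set yield solutions of conformally covariant equations is known in real hyperbolic geometry (cf. S. Nayatani, \cite{Na}, and C. Guillarmou \& F. Naud, \cite{GN}). That ball quotients may be bounded domains in $\C^n$ was discovered by D. Burns \& S. Shnider, \cite{BS}. Our task is to meet both requirements with the same group.

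The Bergman metric of the quotient is not the hyperbolic one. To reach it we use the idea by which E. Barletta \& S. Dragomir \& H. Urakawa, \cite{BDU}, obtained the boundary values of Yang-Mills fields. One takes $-K(z,z)^{-1/(n+1)}$ as defining function ($K$ is the Bergman kernel), splits the field equations along its level sets in the manner of Graham and Lee, and reads off the boundary conditions as the level sets approach $\partial\Omega$. Note that (\ref{e:dir}) is the Hermitian Yang-Mills equation for the metric $e^{-U}$ on the trivial line bundle.

The groups are described in section 3. The measure is built in section 4 and the embedding in section 5. The two metrics are dealt with in sections 6 and 7. Appendix A supplies the functions of one variable needed in section 5.

\section{Statement of main results}
\begin{theorem}\label{t:1}
For every $n\geq3$ there is a bounded strictly pseudoconvex domain $\Omega\subset\C^n$, with real analytic spherical boundary, and a real vector space $\mathcal V$ of real analytic functions on $\partial\Omega$, of dimension $(n-2)^2$, such that the following hold for each $f\in\mathcal V\setminus\{0\}$.

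{\rm i)} The harmonic extension of $f$ with respect to the Cheng-Yau metric is real analytic on $\overline\Omega$ and is not pluriharmonic.

{\rm ii)} The harmonic extension of $f$ with respect to the Bergman metric belongs to $C^\infty(\overline\Omega)$ and is not pluriharmonic.
\end{theorem}
\begin{corollary}\label{c:1}
The critical CR GJMS operator of $\partial\Omega$ annihilates $\mathcal V$, and no $f\in\mathcal V\setminus\{0\}$ is CR-pluriharmonic.
\end{corollary}
By \cite{Ta1}, Corollary \ref{c:1} has no analog for $n=2$. The fundamental group of our domains is free of high rank. We make no claim about contractible domains.

Theorem \ref{t:1} rests on two results about the group $G$ generated by the inversions centered at a finite subset $\A$ of the Heisenberg group. The index two subgroup $\Gamma\subset G$ has quotients $Y$ and $X_n$, of the balls in $\C^2$ and $\C^n$ respectively. The definitions are given in section 3.
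\begin{theorem}\label{t:2}
For every $L\geq10$ there is a finite $L$-separated set $\A$ such that the limit set of $G$ carries a conformal probability measure of dimension $2$.
\end{theorem}
\begin{theorem}\label{t:3}
There is $L_0\geq10$ such that, for every finite nonempty $L_0$-separated set $\A$, a neighborhood of $\overline Y$ embeds holomorphically in $\C^3$ and a neighborhood of $\overline X_n$ embeds holomorphically in $\C^n$, for every $n\geq3$.
\end{theorem}
The set in Theorem \ref{t:2} is very large in comparison with $L$. It is therefore essential that $L_0$ does not depend on the number of centers.

\section{Heisenberg geometry and reflection groups}
\subsection{Basic definitions and results}
For $x=(z,\zeta)$ and $x'=(z',\zeta')$ in $\C^2$ we set
\[ \rho(x)=\im\zeta-|z|^2,\qquad Q(x,x')=\zeta-\overline{\zeta'}-2iz\overline{z'}. \]
Let $S=\{\rho>0\}$. The Cayley transform identifies $\hat S=\overline S\cup\{\infty\}$ with the closed ball, and $(z/\zeta,1/\zeta)$ are holomorphic coordinates at $\infty$. One has
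\begin{gather}
\im Q(x,x')=\rho(x)+\rho(x')+|z-z'|^2,\label{e:im}\\
Q(x,x'')=Q(x,x')-2i\rho(x')+Q(x',x'')-2i(z-z')\overline{(z''-z')}.\label{e:tri}
\end{gather}
Let $d=|Q|^{1/2}$. On $\overline S$ the identity (\ref{e:im}) gives $|z-z'|\leq d(x,x')$ and $|Q(x,x')-2i\rho(x')|\leq|Q(x,x')|$. Hence (by (\ref{e:tri})) $d$ obeys the triangle inequality on $\overline S$. On $\partial S$ it is the Cygan distance.

Given $y\in\C^2$, with first coordinate $z(y)$, consider the complex affine map
\[ \tau_y(x)=\big(z-z(y),\;Q(x,y)-2i\rho(y)\big). \]
Then $\tau_y(y)=0$ and $\rho\circ\tau_y=\rho-\rho(y)$. Its linear part defines the norm
\[ \|e\|_y=|e_1|+|e_2-2i\overline{z(y)}e_1|,\qquad e\in\C^2, \]
and
\begin{equation}\label{e:norm}
\|e\|_y\leq\big(1+2|z(y)-z(y')|\big)\,\|e\|_{y'}.
\end{equation}
From now on $C$ denotes various absolute constants. On $\{\rho>-1\}$ the function $\delta=1+|Q|$ satisfies (by (\ref{e:im})-(\ref{e:tri}))
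\begin{equation}\label{e:delta}
\delta(x,x'')\leq C\,\delta(x,x')\,\delta(x',x''),\qquad \|x'-x\|_x\leq C\,\delta(x,x').
\end{equation}

If $a\in\partial S$ then $\tau_a$ is a Heisenberg translation. It preserves $Q$ and the measure $dz\,d(\re\zeta)$ on $\partial S$, for which a $d$-ball of radius $R$ has volume proportional to $R^4$. We write $\tau_a(x)=(z_a(x),\zeta_a(x))$, so that $\zeta_a(x)=Q(x,a)$ and $\im\zeta_a=\rho+|z_a|^2$.

A finite set $\A\subset\partial S$ is {\em $L$-separated} if $d(a,b)\geq L$ for distinct $a,b\in\A$. We always assume $L\geq10$. The points of $\A$ are the {\em centers}, and a center is {\em nearest} to $x$ if it minimizes $|\zeta_a(x)|$.
\begin{lemma}\label{l:1}
Let $\rho(x)>-1$ and let $a$ be nearest to $x$. Then $|\zeta_b(x)|\geq L^2/5$ for all centers $b\neq a$, and $\sum_{b\neq a}|\zeta_b(x)|^{-3}\leq CL^{-6}$.
\end{lemma}
{\em Proof}. The point $x^+=x+(0,i)$ lies in $S$ and $\zeta_b(x^+)=\zeta_b(x)+i$. At most one center has $d(x^+,b)<L/2$. Hence $|\zeta_b(x)|\geq L^2/4-1\geq L^2/5$ for $b\neq a$. Let $R\geq L/2$. The centers with $d(x^+,b)\leq R$ have mutual distances between $L$ and $2R$, so comparison of volumes shows that there are at most $C(R/L)^4$ of them. Summing over dyadic values of $R$ gives the last inequality. Q.e.d.

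\subsection{Groups generated by inversions}
The {\em inversion} $\iota(z,\zeta)=(iz/\zeta,-1/\zeta)$ is an involutive automorphism of $\hat S$. For $a\in\partial S$ we set
\[ \iota_a=\tau_a^{-1}\circ\iota\circ\tau_a,\qquad J_a=i/\zeta_a. \]
Then $(J_a\circ\iota_a)J_a=1$ and $\zeta_a\circ\iota_a=-1/\zeta_a$. Let $G$ be the free product of the groups $\{1,\iota_a\}$, $a\in\A$. The $J_a$ extend to a cocycle $J_{\gamma\gamma'}=(J_\gamma\circ\gamma')J_{\gamma'}$ on $G$, and
\begin{equation}\label{e:Q}
Q(\gamma x,\gamma x')=J_\gamma(x)\overline{J_\gamma(x')}\,Q(x,x'),\qquad \rho\circ\gamma=|J_\gamma|^2\rho.
\end{equation}
Let $\Gamma\subset G$ consist of the words of even length. It is a free group.

Let $\gamma=\iota_{a_m}\cdots\iota_{a_1}$ be a reduced word, and suppose that $\rho(x)>-1/4$ and $|\zeta_a(x)|>1/2$ for all $a\in\A$. We set
\begin{equation}\label{e:word}
x_0=x,\qquad x_j=\iota_{a_j}x_{j-1},\qquad t_j=|\zeta_{a_j}(x_{j-1})|.
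\end{equation}
Induction on $j\geq1$, based on Lemma \ref{l:1}, shows that $\rho(x_j)=\rho(x)/(t_1\cdots t_j)^2>-1$, that $|\zeta_{a_j}(x_j)|=1/t_j<2$, that $a_j$ is nearest to $x_j$, and that $t_{j+1}\geq L^2/5$. Also $|J_\gamma(x)|=(t_1\cdots t_m)^{-1}$.

Consider the compact set
\[ D=\{x\in\overline S:\ |\zeta_a(x)|\geq1\ \text{for all }a\in\A\}\cup\{\infty\}. \]
By the above, $\gamma D$ meets $D$ only if $\gamma=1$ or $\gamma=\iota_a$, and in the latter case only along the wall $\{|\zeta_a|=1\}$. Moreover $D\cup\bigcup_a\iota_aD$ is a neighborhood of $D$ in $\hat S$. So $GD$ is open, $G$ acts properly on it, and $\Gamma$ acts freely. The {\em limit set} is $\Lambda=\hat S\setminus GD$.

Let us check that $\Lambda\subset\partial S$. If $x\in S\setminus GD$, we may apply indefinitely the inversion at the unique center with $|\zeta_a|<1$. By Lemma \ref{l:1} each step multiplies $\rho$ by at least $(L^2/5)^2$. This is absurd, as $\rho<1$ on $\overline S\cap\{|\zeta_a|<1\}$.

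Therefore $\overline Y=(\hat S\setminus\Lambda)/\Gamma$ is a compact complex surface with real analytic spherical boundary, and its interior is $Y=S/\Gamma$. It is made of two copies of $D$ glued along the walls. Next, let
\[ S_n=\{(x,w)\in\C^2\times\C^{n-2}:\ |w|^2<\rho(x)\}, \]
and let $\hat S_n=\overline{S_n}\cup\{\infty\}$ be the corresponding closed ball. The group $G$ acts by automorphisms $\gamma(x,w)=(\gamma x,J_\gamma(x)w)$. We set
\[ X_n=S_n/\Gamma,\qquad\overline X_n=(\hat S_n\setminus\Lambda)/\Gamma. \]
Then $\overline X_n$ is a compact complex manifold with real analytic spherical boundary. It is contained in the total space of $\mathcal L^{\oplus(n-2)}$, where $\mathcal L\to\overline Y$ is the line bundle defined by the cocycle $J_\gamma$. The charts and transition functions are holomorphic across the boundary. Hence $\overline Y$ lies in a slightly larger complex surface, to which $\mathcal L$ extends. The neighborhoods in Theorem \ref{t:3} are understood in this sense.

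Finally, a finite measure $\mu$ on $\Lambda$ is {\em conformal of dimension $2$} if
\begin{equation}\label{e:conf}
\int\chi(\gamma\eta)\,|J_\gamma(\eta)|^2\,d\mu(\eta)=\int\chi\,d\mu,\qquad\gamma\in G,\ \ \chi\in C(\Lambda).
\end{equation}

\section{A conformal measure of dimension two}
We have $|J_a(\eta)|^2=d(\eta,a)^{-4}$, and $4$ is the homogeneous dimension of $\partial S$. So the sum of $|J_a|^2$ over a lattice diverges, however sparse the lattice. This is the mechanism by which Schottky groups with many generators reach half the dimension of the sphere (cf. A.F. Beardon, \cite{Be}).
\begin{lemma}\label{l:2}
For every $k>0$ there is a finite nonempty set $\A_1\subset\partial S$, with mutual distances at least $1$, such that
\[ \sum_{b\in\A_1\setminus\{a\}}d(a,b)^{-4}\geq k\qquad\text{for every }a\in\A_1. \]
\end{lemma}
{\em Proof}. Let $\mathcal Z$ be the set of $(z,\zeta)\in\partial S$ with $z\in\mathbb Z+i\mathbb Z$ and $\re\zeta\in\mathbb Z$. It is preserved by $\tau_a$ for $a\in\mathcal Z$, and $d(x,0)^4=(\re\zeta)^2+|z|^4$. Hence mutual distances are at least $1$, and for $R\geq1$ the cardinality of $\mathcal Z_R=\{x\in\mathcal Z:d(x,0)\leq R\}$ is comparable to $R^4$. Also
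\[ s(R)=\sum_{x\in\mathcal Z_R\setminus\{0\}}d(x,0)^{-4}\to\infty\qquad\text{as }R\to\infty, \]
because $\sum_{z\neq0}|z|^{-2}$ diverges.

Give each unordered pair $\{a,b\}\subset\mathcal Z_{2R}$ the weight $d(a,b)^{-4}$. The total weight is at least $\frac12s(R)\,\#\mathcal Z_R$, which exceeds $k\,\#\mathcal Z_{2R}$ when $R$ is large. Now delete, one at a time, any point whose pairs with the remaining points have total weight less than $k$. Each deletion removes less than $k$ from the total. So the process stops at a nonempty set $\A_1$. Q.e.d.

\medskip
{\em Proof of Theorem \ref{t:2}}. Take $\A_1$ from Lemma \ref{l:2} with $k=32L^4$. For $t\geq L$ let $\A_t$ be its image under the dilation $(z,\zeta)\mapsto(tz,t^2\zeta)$. Then $\A_t$ is $L$-separated. For $a\in\A_t$ let $B_a=\{\eta\in\partial S:d(\eta,a)\leq1\}$, and let $B$ be the union of these disjoint balls. Through the maps $\tau_a$ we identify $B$ with a compact space independent of $t$. The positive operator
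\[ (\mathcal T_t\chi)(\eta)=\sum_{a\in\A_t,\ \eta\notin B_a}|J_a(\eta)|^2\,\chi(\iota_a\eta),\qquad\chi\in C(B), \]
is well defined, since $\iota_a\eta\in B_a$, and $\mathcal T_t\chi$ depends continuously on $t$. If $\eta\in B_a$ and $b\neq a$ then $\frac12d(a,b)\leq d(\eta,b)\leq2d(a,b)$. Hence $\mathcal T_L1\geq2$ on $B$, while $\mathcal T_{L'}1<1$ on $B$ for some $L'>L$.

For a probability measure $\mu$ on $B$ and $t\in[L,L']$ put $\lambda=\int\mathcal T_t1\,d\mu>0$. Consider the map
\[ (\mu,t)\mapsto\big(\lambda^{-1}\mathcal T_t^*\mu,\ {\rm pr}(t+\lambda-1)\big), \]
where ${\rm pr}$ is the nearest point projection of $\mathbb R$ on $[L,L']$. It is a continuous self-map of a compact convex set (in the weak$^*$ topology). By the Schauder-Tychonoff theorem it has a fixed point $(\mu,t)$. If $\lambda>1$ there, then $t=L'$, which forces $\lambda<1$. If $\lambda<1$, then $t=L$, which forces $\lambda\geq2$. Hence $\lambda=1$ and $\mathcal T_t^*\mu=\mu$.

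Let $\A=\A_t$. We have shown that, for each center $a$,
\[ \mu|_{B_a}=(\iota_a)_*\big(|J_a|^2\mu|_{B\setminus B_a}\big). \]
As $\iota_a^2=1$ and $(J_a\circ\iota_a)J_a=1$, the same identity holds with $B_a$ and $B\setminus B_a$ interchanged. Adding the two gives (\ref{e:conf}) for the generators, hence for all of $G$. The support of $\mu$ is thus $G$-invariant. It is contained in $\bigcup_a\iota_a(B\setminus B_a)$, which does not meet $D$. So it lies in $\Lambda$. Q.e.d.

\section{Poincar\'e series and the embedding of the quotient}
We first embed the quotient by a single inversion, using a map which approaches the identity rapidly at infinity. The following lemma is proved in Appendix A.
\begin{lemma}\label{l:3}
There are $c\in(0,1/8)$ and functions $M$, $H$, $E$, $\theta_0$ of $\zeta$, holomorphic on $\C$ minus a finite subset of $\{0\}\cup\{\im\zeta<-4c\}$, with the following properties.

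{\rm i)} One has $(i/\zeta)M(-1/\zeta)=M(\zeta)$, $H(-1/\zeta)=H(\zeta)$, $E(-1/\zeta)=-E(\zeta)$, and
\begin{equation}\label{e:part}
\theta_0(\zeta)+(i/\zeta)^4\,\theta_0(-1/\zeta)=M(\zeta)^4.
\end{equation}

{\rm ii)} $M-1$, $H-\zeta$, $E-1$ and $\theta_0-1$ are holomorphic at $\infty$ and are $O(\zeta^{-5})$ there.

{\rm iii)} $M$ has no zeros in $\{\im\zeta\geq-4c\}$. At $\zeta=0$ the functions $M$ and $H$ have simple poles, $E$ is holomorphic, and $\theta_0$ is holomorphic and vanishes.

{\rm iv)} $(H,E)$ is an injective immersion of $\{\im\zeta\geq0\}\setminus\{0\}$.
\end{lemma}
Let us set
\[ m(z,\zeta)=\big(zM(\zeta),H(\zeta)\big),\qquad m_a=\tau_a^{-1}\circ m\circ\tau_a. \]
Then $m_a\circ\iota_a=m_a$, and $(m,E)$ is an injective immersion of $\overline S\cap\{\zeta\neq0\}$ into $\C^3$. On $S'=\{\rho>-4c\}$ we have $\im\zeta_a>-4c$ and $|z_a|^2\leq1+|\zeta_a|$. Hence (by (\ref{e:norm}) and Lemma \ref{l:3})
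\begin{gather}
\|m_a(x)-x\|_x\leq C|\zeta_a|^{-4}\qquad\text{if }|\zeta_a|>1/2,\label{e:m}\\
|\theta_0(\zeta_a)-1|+|(\theta_0E)(\zeta_a)-1|+\|\theta_0(\zeta_a)(m_a(x)-x)\|_x\leq C(1+|\zeta_a|)^{-4}\label{e:dec}
\end{gather}
for $x\in S'$, where $\zeta_a=\zeta_a(x)$. The functions
\begin{gather*}
\theta=1+\sum_{a\in\A}\big(\theta_0(\zeta_a)-1\big),\qquad\tilde\theta=1+\sum_{a\in\A}\big((\theta_0E)(\zeta_a)-1\big),\\
v=\sum_{a\in\A}\theta_0(\zeta_a)\,(m_a-{\rm id})
\end{gather*}
are holomorphic on $S'$. If $a$ is nearest to $x\in S'$ then (by (\ref{e:dec}) and Lemma \ref{l:1})
\begin{equation}\label{e:loc}
|\theta-\theta_0(\zeta_a)|+|\tilde\theta-(\theta_0E)(\zeta_a)|+\|v-\theta_0(\zeta_a)(m_a(x)-x)\|_x\leq CL^{-6}
\end{equation}
at $x$. In particular $|\theta(x)|+|\tilde\theta(x)|+\|v(x)\|_x\leq C$. With $|\gamma|$ the word length, we form the Poincar\'e series
\begin{gather*}
\Theta(x)=\sum_{\gamma\in G}J_\gamma(x)^4\,\theta(\gamma x),\qquad
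\tilde\Theta(x)=\sum_{\gamma\in G}(-1)^{|\gamma|}J_\gamma(x)^4\,\tilde\theta(\gamma x),\\
N(x)=\sum_{\gamma\in G}J_\gamma(x)^4\big\{\theta(\gamma x)(\gamma x-x)+v(\gamma x)\big\},
\end{gather*}
and we set
\[ F(x)=x+N(x)/\Theta(x),\qquad F_3(x)=\tilde\Theta(x)/\Theta(x). \]
\begin{lemma}\label{l:4}
Let $L$ be larger than an absolute constant. Then the three series converge absolutely and locally uniformly on
\[ D^+=\{x:\ \rho(x)>-c,\ \ |\zeta_a(x)|>1/2\ \text{for all }a\in\A\}, \]
and $\Theta$ has no zeros there. If $a$ is nearest to $x\in D^+$ then
\begin{equation}\label{e:main}
\|F(x)-m_a(x)\|_x+|F_3(x)-E(\zeta_a(x))|\leq CL^{-6}.
\end{equation}
\end{lemma}
{\em Proof}. Let $\gamma\neq1$, with the notation (\ref{e:word}). All the points $x_j$ lie in $S'$. Applying (\ref{e:delta}) along the chain $x_0,a_1,x_1,\dots,a_m,x_m$ gives $\delta(x,\gamma x)\leq\prod_j(Ct_j)$. By (\ref{e:norm})-(\ref{e:delta}) the term of index $\gamma$ in each series (measured by $\|\cdot\|_x$ in the case of $N$) is therefore at most
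\[ C\,|J_\gamma(x)|^4\,\delta(x,\gamma x)\leq C\prod_{j=1}^m\big(Ct_j^{-3}\big). \]
We sum over $a_m,a_{m-1},\dots,a_1$, in this order. For $j\geq2$ the center $a_{j-1}$ is nearest to $x_{j-1}$ and $a_j\neq a_{j-1}$, so the sum over $a_j$ contributes a factor at most $CL^{-6}$ (by Lemma \ref{l:1}). The sum over $a_1$ contributes at most $C$, and at most $CL^{-6}$ if $a_1=a$ is excluded. Thus the series converge for large $L$, and the terms with $\gamma\notin\{1,\iota_a\}$ add up to $O(L^{-6})$.

Let $\zeta=\zeta_a(x)$ and $x'=\iota_ax$. The center $a$ is nearest to both $x$ and $x'$, so (\ref{e:loc}) applies at both points. Passing from $\|\cdot\|_{x'}$ to $\|\cdot\|_x$, or multiplying by $x'-x$, costs a factor $C\delta(x,x')\leq C|\zeta|$, which is absorbed by $|J_a(x)|^4=|\zeta|^{-4}$. Up to errors $O(L^{-6})$ we obtain (by Lemma \ref{l:3}, i))
\begin{align*}
\Theta(x)&\approx\theta_0(\zeta)+(i/\zeta)^4\theta_0(-1/\zeta)=M(\zeta)^4,\\
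\tilde\Theta(x)&\approx(\theta_0E)(\zeta)-(i/\zeta)^4(\theta_0E)(-1/\zeta)=M(\zeta)^4E(\zeta),\\
N(x)&\approx\theta_0(\zeta)\big(m_a(x)-x\big)+(i/\zeta)^4\theta_0(-1/\zeta)\big(m_a(x')-x\big)\\
&=M(\zeta)^4\big(m_a(x)-x\big).
\end{align*}
On $\{\im\zeta>-c,\ |\zeta|>1/2\}$ the functions $M$, $1/M$ and $E$ are bounded. Together with (\ref{e:m}) this proves the lemma. Q.e.d.

\medskip
Note that $\Theta F=\sum_\gamma J_\gamma^4\,(\theta\cdot{\rm id}+v)\circ\gamma$. By the cocycle identity
\[ F\circ\gamma=F,\qquad F_3\circ\gamma=(-1)^{|\gamma|}F_3. \]
So $(F,F_3)$ descends to $\overline Y\setminus\{\infty_+,\infty_-\}$, where $\infty_\pm$ are the two copies of $\infty\in D$, and it is holomorphic across the boundary. Let $(x,+)$ and $(x,-)$ denote the classes in $\overline Y$ of $x\in D$ and of $\iota_bx$ (for any center $b$). The value of our map at $(x,\pm)$ is $(F(x),\pm F_3(x))$.
\begin{proposition}\label{p:1}
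If $L$ is larger than an absolute constant then $(F,F_3)$ is an injective immersion of $\overline Y\setminus\{\infty_+,\infty_-\}$.
\end{proposition}
{\em Proof}. By (\ref{e:m}) and (\ref{e:main}) one has $\|F(x)-x\|_x\leq C$ on $D\setminus\{\infty\}$. If $F(x)=F(x')$ for two points of this set then $|z-z'|\leq2C$, hence (by (\ref{e:norm})) $\|x'-x\|_x\leq R$, with $R$ an absolute constant.

Suppose that the statement fails for a sequence of sets $\A$ with $L\to\infty$. For each of them choose either distinct points $(x,\epsilon)$, $(x',\epsilon')$ of $\overline Y$ with the same image, or a point $(x,\epsilon)$ where the differential is not injective (and then put $x'=x$). Let $a$ be nearest to $x$. After passing to a subsequence there are two cases.

{\em Case 1}: $|\zeta_a(x)|\to\infty$. Let $W$ be the set of $y$ with $\|y-x\|_x<R+1$ and $\rho(y)>-c$. For $y\in W$ and any center $b$
\[ |\zeta_b(y)-\zeta_b(x)|\leq(1+2|z_b(x)|)(R+1),\qquad|z_b(x)|^2\leq|\zeta_b(x)|. \]
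Hence $\min_b|\zeta_b|\to\infty$ uniformly on $W$. By (\ref{e:m}) and (\ref{e:main}), $F_3\to1$ uniformly on $W$ and $\tau_x\circ F\circ\tau_x^{-1}-{\rm id}\to0$ uniformly on $\tau_x(W)$. The set $\tau_x(W)$ contains a neighborhood, of fixed Euclidean width, of the convex set
\[ \{y=(y_1,y_2):\ |y_1|+|y_2|\leq R,\ \ \rho(y)\geq-\rho(x)\}, \]
to which $\tau_x(x)=0$ and $\tau_x(x')$ belong. By the Cauchy estimates the differential of $\tau_x\circ F\circ\tau_x^{-1}$ tends uniformly to the identity on this convex set. So, for large $L$, the differential of $F$ at $x$ is invertible and $x'=x$. Since $F_3(x)\neq0$ we also get $\epsilon'=\epsilon$, a contradiction.

{\em Case 2}: $|\zeta_a(x)|$ is bounded. Conjugating by $\tau_a$ we may assume $a=0$. Then $x$ and $x'$ stay bounded. So the chosen points of $\overline Y$ are represented by points of a fixed compact $\iota$-invariant set
\[ \mathcal K=\overline S\cap\{1/R'\leq|\zeta|\leq R'\}, \]
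namely by $x$ or $\iota x$, and by $x'$ or $\iota x'$. By (\ref{e:main}) and the behavior of both maps under $\iota$, we have $(F,F_3)\to(m,E)$ uniformly on a fixed neighborhood of $\mathcal K$, hence in the $C^1$ sense near $\mathcal K$. The limit is an injective immersion on $\mathcal K$. Therefore so is $(F,F_3)$ for large $L$, again a contradiction. Q.e.d.

\medskip
{\em Proof of Theorem \ref{t:3}}. Fix $L_0$ for which Lemma \ref{l:4} and Proposition \ref{p:1} hold, and write $F=(F_1,F_2)$. On $D\setminus\{\infty\}$ we have $\im F_2\geq|z|^2-C(1+2|z|)$. So there is $R_0$ such that $F_2+iR_0\neq0$ there, and
\[ \Phi=\Big(\frac{F_1}{F_2+iR_0}\,,\ \frac1{F_2+iR_0}\,,\ F_3\Big) \]
is an injective immersion of $\overline Y\setminus\{\infty_\pm\}$.

Let us examine $\Phi$ near $\infty$, in the coordinates $(\hat z,\hat\zeta)=(z/\zeta,1/\zeta)$. Each $J_a$ is $\hat\zeta$ times a holomorphic unit. By Lemma \ref{l:3}, ii), the functions $\theta$, $\tilde\theta$ and $v$ are holomorphic at $(\hat z,\hat\zeta)=0$, and $\theta=\tilde\theta=1$ there. Now let $\gamma\neq1$. The point $x_1=\iota_{a_1}x$ is a holomorphic function of $(\hat z,\hat\zeta)$, equal to $a_1$ at the origin. On a small neighborhood of the origin we thus have $x_1\in S'$ and $|\zeta_{a_1}(x_1)|<2$. The points $\gamma x$ then stay in a bounded subset of $S'$, and the sum over $a_2,a_3,\dots$ converges uniformly as in Lemma \ref{l:4}. Moreover $J_{a_1}^4$ and $J_{a_1}^4\,x$ are holomorphic and vanish at the origin. Consequently $(n_1,n_2)=N/\Theta$ and $F_3$ are holomorphic at the origin, with $F_3=1$ there. The first two components of $\Phi$ are
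\[ \frac{(\hat z+n_1\hat\zeta,\ \hat\zeta)}{1+(n_2+iR_0)\hat\zeta}\,, \]
and they form a coordinate system. So $\Phi$ extends as an immersion, with $\Phi(\infty_\pm)=(0,0,\pm1)$. These two values are not taken elsewhere on $\overline Y$, since the second component of $\Phi$ has no other zeros. Thus $\Phi$ embeds a neighborhood of the compact set $\overline Y$ in $\C^3$.

Choose a strictly pseudoconvex $Y'\supset\overline Y$, relatively compact in that neighborhood and homotopy equivalent to $Y$. As $|\Phi|^2$ is strictly plurisubharmonic, $Y'$ is Stein. As $Y=S/\Gamma$ with $S$ contractible and $\Gamma$ free, $H^2(Y',\mathbb Z)=0$. Hence every holomorphic line bundle on $Y'$ is trivial (cf. \cite{Ho}, Chapter VII). This applies to $\mathcal L$, so we may regard $\overline X_n$ as a compact subset of $\overline Y\times\C^{n-2}$. It also applies to the normal bundle of $\Phi$. By Cartan's Theorem B a nowhere zero section of the latter lifts to a holomorphic map $\nu:Y'\to\C^3$, everywhere transverse to $\Phi$. Consider
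\[ (y,w)\mapsto\big(\Phi(y)+w_1\nu(y),\ w_2,\dots,w_{n-2}\big)\in\C^n. \]
This map is injective on $\overline Y\times\{0\}$ and locally biholomorphic at its points, hence biholomorphic on a neighborhood of it. For small $\varepsilon>0$ the dilation $(y,w)\mapsto(y,\varepsilon w)$ carries $\overline X_n$ into that neighborhood. Q.e.d.

\section{Harmonic functions and the Cheng-Yau metric}
Let $\A$ and $\mu$ be given by Theorem \ref{t:2} with $L=L_0$, and let $\Omega\subset\C^n$ be the image of $X_n$ under the embedding in Theorem \ref{t:3}. Then $\Omega$ is a bounded domain whose boundary is real analytic, strictly pseudoconvex and spherical. With $r=\rho(x)-|w|^2$, the complex hyperbolic metric of $S_n$ is
\begin{equation}\label{e:g0}
g_0=\frac{|dz|^2+|dw|^2}{r}+\frac{|\partial r|^2}{r^2}\,.
\end{equation}
It descends to a complete K\"ahler-Einstein metric on $\Omega$. By uniqueness (cf. \cite{CY}) this is the Cheng-Yau metric, up to a constant factor.

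For a Hermitian matrix $A$ of order $n-2$ we set
\[ q_A(x,w)=(\tr A)\,\rho(x)+\langle Aw,w\rangle. \]
Then $\partial\overline\partial q_A=-(\tr A)\,dz\wedge d\overline z+\partial\overline\partial\langle Aw,w\rangle$. By (\ref{e:g0}) the forms $dz,dw_1,\dots,dw_{n-2}$ are orthogonal and of equal length. So $\partial\overline\partial q_A$ is trace-free, i.e. $q_A$ is $g_0$-harmonic. For any $\eta\in\partial S$ the inversion $\iota_\eta$ is an isometry of $S_n$, hence
\[ q_A\circ\iota_\eta=|Q(x,\eta)|^{-2}\,q_A \]
is harmonic as well. Let us set
\begin{equation}\label{e:u}
u_A=\int_\Lambda q_A\circ\iota_\eta\;d\mu(\eta)=p(x)\,q_A(x,w),\qquad p(x)=\int_\Lambda\frac{d\mu(\eta)}{|Q(x,\eta)|^2}\,.
\end{equation}
By (\ref{e:im}), $Q(x,\eta)\neq0$ for $x\in\overline S\setminus\{\eta\}$. Near each point of $\hat S_n\setminus\Lambda$ (including $\infty$) the maps $\iota_\eta$, $\eta\in\Lambda$, are therefore holomorphic and uniformly bounded on a common neighborhood. So $u_A$ is real analytic near $\hat S_n\setminus\Lambda$ and harmonic in $S_n$. By (\ref{e:conf}) and (\ref{e:Q})
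\[ p(\gamma x)=\int_\Lambda\frac{|J_\gamma(\eta)|^2\,d\mu(\eta)}{|Q(\gamma x,\gamma\eta)|^2}=|J_\gamma(x)|^{-2}p(x), \]
while $q_A\circ\gamma=|J_\gamma|^2q_A$. Thus $u_A$ is $G$-invariant. It descends to a real analytic function on $\overline\Omega$, harmonic for the Cheng-Yau metric. Finally
\begin{equation}\label{e:hess}
\text{the complex Hessian of $u_A$ in the variables $w$ is }\ p(x)A,
\end{equation}
and $p>0$. So $u_A$ is not pluriharmonic unless $A=0$.

Let $\mathcal V$ consist of the restrictions of the $u_A$ to $\partial\Omega$. By the maximum principle $A\mapsto u_A|_{\partial\Omega}$ is injective, hence $\dim\mathcal V=(n-2)^2$. Part i) of Theorem \ref{t:1} is proved.

\section{Boundary values of Bergman-harmonic functions}
We use the local nature of the singularity of the Bergman kernel (cf. C. Fefferman, \cite{Fe}, and L. Boutet de Monvel \& J. Sj\"ostrand, \cite{BSj}). Precisely, let $\Omega$ and $\Omega'$ be smoothly bounded strictly pseudoconvex domains in $\C^n$. Let $\psi$ be a biholomorphism of a neighborhood of a point of $\partial\Omega$, carrying $\Omega$ locally onto $\Omega'$. Then, on the diagonal, $K_\Omega-|\det\psi'|^2\,K_{\Omega'}\circ\psi$ is $C^\infty$ up to the boundary near that point.

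We take for $\Omega'$ the unit ball, and for $\psi$ the local inverses of the covering map $\Omega'\to\Omega$. They extend holomorphically across $\partial\Omega$ and differ by automorphisms of the ball. Hence
\[ \varphi_0=-(1-|\psi|^2)\,|\det\psi'|^{-2/(n+1)} \]
is a globally defined smooth defining function of $\Omega$, and $-\log(-\varphi_0)$ is a potential of $g_0$. With $c_n=n!/\pi^n$ we get
\[ K_\Omega(z,z)=c_n\big\{(-\varphi_0)^{-n-1}+h\big\},\qquad h\in C^\infty(\overline\Omega). \]
As in \cite{BDU}, let us define $\varphi$ by the Bergman kernel:
\begin{equation}\label{e:phi}
\varphi=-\big(K_\Omega(z,z)/c_n\big)^{-1/(n+1)}=\varphi_0\,\big\{1+(-\varphi_0)^{n+1}h\big\}^{-1/(n+1)}.
\end{equation}
So $\varphi$ is a $C^\infty$ defining function, $\varphi-\varphi_0=O(\varphi^{n+2})$, and $\Delta_\varphi$ is a constant multiple of the Laplacian of the Bergman metric.

Near $\partial\Omega$ let $W_1,\dots,W_{n-1}$ be a local frame of the $(1,0)$-vectors annihilated by $\partial\varphi$, orthonormal for the Hermitian form $(\varphi_{j\overline k})$. Let $\xi$ be the $(1,0)$-field orthogonal to them with $\partial\varphi(\xi)=1$, and let $\kappa=\varphi_{j\overline k}\xi^j\overline{\xi^k}$. The metric $-\varphi_{j\overline k}/\varphi+\varphi_j\varphi_{\overline k}/\varphi^2$ is diagonal in this frame, so that (cf. \cite{GL}, \cite{BDU})
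\begin{equation}\label{e:lap}
\Delta_\varphi u=-\varphi\sum_{\alpha=1}^{n-1}u_{j\overline k}W_\alpha^j\overline{W_\alpha^k}+\frac{\varphi^2}{1-\kappa\varphi}\,u_{j\overline k}\,\xi^j\overline{\xi^k}.
\end{equation}
For $b\in C^\infty(\overline\Omega)$ and $k\geq1$ it follows that
\begin{gather}
\Delta_\varphi(b\varphi^k)=k(k-n)\,b\varphi^k+O(\varphi^{k+1}),\label{e:ind}\\
\Delta_\varphi\big(b\varphi^n\log(-\varphi)\big)=\log(-\varphi)\,\Delta_\varphi(b\varphi^n)+n\,b\varphi^n+O(\varphi^{n+1}).\label{e:log}
\end{gather}
Here $O(\varphi^l)$ stands for $\varphi^l$ times a function in $C^\infty(\overline\Omega)$. The same formulae hold for $\varphi_0$. By (\ref{e:lap}) the coefficients of $\varphi^{-1}\Delta_\varphi$ are smooth functions of the $2$-jet of $\varphi$, and the $2$-jets of $\varphi$ and $\varphi_0$ differ by $O(\varphi^n)$. Therefore
\begin{equation}\label{e:err}
\Delta_\varphi u_A=(\Delta_\varphi-\Delta_{\varphi_0})u_A=O(\varphi^{n+1}).
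\end{equation}

{\em Proof of part {\rm ii)} of Theorem \ref{t:1}}. Let $U$ solve (\ref{e:dir}) for the defining function (\ref{e:phi}) and $f=u_A|_{\partial\Omega}$, $A\neq0$. Write $U$ in the form (\ref{e:exp}). Then $U_0-u_A$ vanishes on $\partial\Omega$.

Suppose that $U_0-u_A=b\varphi^k$ with $1\leq k<n$. Divide the equation $\Delta_\varphi U=0$ by $\varphi^k$ and let $\varphi\to0$. By (\ref{e:ind})-(\ref{e:err}) we get $k(k-n)b=0$ on $\partial\Omega$. Hence, by induction, $U_0-u_A=O(\varphi^n)$. Then (\ref{e:ind}) and (\ref{e:err}) give $\Delta_\varphi U_0=O(\varphi^{n+1})$. Dividing $\Delta_\varphi U=0$ by $\varphi^n$ and using (\ref{e:log}), we find $U_1=0$ on $\partial\Omega$.

Next, by (\ref{e:log}) the function $\log(-\varphi)\,\Delta_\varphi(U_1\varphi^n)$ is smooth on $\overline\Omega$. So $\Delta_\varphi(U_1\varphi^n)$ vanishes to infinite order on $\partial\Omega$. If $U_1=b\varphi^k$ with $k\geq1$, then (\ref{e:ind}) gives $(n+k)k\,b=0$ on $\partial\Omega$. Thus $U_1$ vanishes to infinite order and $U\in C^\infty(\overline\Omega)$.

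If $U$ were pluriharmonic it would be $g_0$-harmonic as well, hence equal to $u_A$ by the maximum principle. This contradicts (\ref{e:hess}). Theorem \ref{t:1} is proved.

\medskip
{\em Proof of Corollary \ref{c:1}}. The $\Delta_{\varphi_0}$-harmonic extension $u_A$ of $f$ has no logarithmic term, so $Pf=0$ (cf. \cite{HPT}, \cite{Hi}). Suppose that $A\neq0$ and that $f$ is the real part of a smooth CR function on some open subset of $\partial\Omega$. By Lewy's extension theorem $f$ is locally the boundary value of a pluriharmonic function $u'$ on the side of $\Omega$, smooth up to the boundary. Then $u_A-u'$ is $g_0$-harmonic and vanishes on the boundary. By (\ref{e:ind}) it is $O(\varphi_0^n)$. As $n\geq3$, the complex Hessian of $u_A$ vanishes on an open subset of $\partial\Omega$. This contradicts (\ref{e:hess}). Q.e.d.

\appendix
\section{The model functions}
We prove Lemma \ref{l:3}. Let us set
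\[ s=\frac i{\zeta+i}\,,\qquad\sigma=s(1-s),\qquad T=\zeta-\frac1\zeta\,. \]
The substitution $\zeta\mapsto-1/\zeta$ turns $s$ into $1-s$ and leaves $\sigma$ and $T$ unchanged. As $\sigma$ is a holomorphic coordinate at $\zeta=\infty$, there are polynomials $P_1$, $P_2$ such that
\[ M=\Big(1+\frac i\zeta\Big)e^{P_1(\sigma)},\qquad E=\frac{\zeta-i}{\zeta+i}\,e^{P_2(\sigma)} \]
are both $1+O(\zeta^{-5})$. They transform as required in i). Away from $\zeta=-i$, the function $M$ has no zeros and only a simple pole at $0$, while $E$ is holomorphic with only a simple zero at $i$.

Let $\beta$ be the polynomial with $\beta(0)=0$, $\beta(1)=1$ and $\beta'(s)$ proportional to $s^4(1-s)^4$. Then $\beta(s)+\beta(1-s)=1$ and $\beta(s)=O(s^5)$. We set
\[ \theta_0=\beta(1-s)\,M^4. \]
The identity (\ref{e:part}) follows from that for $M$. Also $\theta_0=1+O(\zeta^{-5})$ at $\infty$. Since $1-s=\zeta/(\zeta+i)$, we have $\theta_0=O(\zeta)$ at $0$.

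It remains to construct $H$. Near $\infty$ one has $\zeta=T+\sum_{l\geq1}b_lT^{-l}$. Given $R>2$, let us expand the sum in powers of $(T+iR)^{-1}$. The coefficient of $(T+iR)^{-j}$ is
\[ c_j=\sum_{l=1}^j\binom{j-1}{l-1}b_l\,(iR)^{j-l}=O(R^{j-1}). \]
We set
\[ h(T)=T+\sum_{j=1}^4c_j(T+iR)^{-j},\qquad H(\zeta)=h(\zeta-1/\zeta). \]
Then $H$ is invariant under $\zeta\mapsto-1/\zeta$, has a simple pole at $0$, and $H-\zeta=O(\zeta^{-5})$ at $\infty$. On the convex set $\{\im T\geq0\}$ we have $|h'-1|=O(R^{-2})$. Fix $R$ so large that $|h'-1|\leq1/2$ there. Then $h$ is injective on this set and $h'\neq0$. The other finite poles of $H$ are among the points $\zeta=-it$ with $t+1/t=R$. So a small $c>0$ meets all the requirements on singularities and zeros.

Finally we check iv). If $\im\zeta\geq0$ and $\zeta\neq0$ then $\im T\geq0$. Hence $H(\zeta)=H(\zeta')$ implies $\zeta'=\zeta$ or $\zeta'=-1/\zeta$. In the second case $E(\zeta')=-E(\zeta)$, so equality of the values of $E$ forces $\zeta=i=\zeta'$. Also $H'=h'(T)(1+\zeta^{-2})$ vanishes only at $\zeta=i$, where $E'\neq0$. Q.e.d.

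\end{document}
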